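\documentclass[10pt, a4paper, leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\UC}{\mathcal{U}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title{\bf Piecewise-regular approximation via local retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact subset of a real algebraic variety. Kucharz showed
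that piecewise-regular maps are dense among the continuous maps from $X$
into a Grassmannian or a sphere. We deduce this directly from the
Weierstrass approximation theorem: a single polynomial approximation is
pushed into the target by finitely many explicit operators, each of
which fixes the given map. The resulting maps are of class $\CC^k$, for
any prescribed $k$. The same construction gives Kucharz's theorem on a
stratification independent of the map, his homotopy theorem (with two
strata in place of three), and the theorem of Bilski and Kucharz on
uniformly rational targets.
\end{abstract}

\section{Introduction}\label{sec-1}

Real algebraic varieties are understood to be affine, in the sense of
\cite{BCR}. We therefore work throughout with algebraic sets
$V \subseteq \R^m$ and $W \subseteq \R^N$. Topological terms without the
qualifier ``Zariski'' are meant in the Euclidean sense. The following
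notions were introduced by Kucharz \cite{Ku}.

\begin{definition}\label{def-1-1}
A map $f \colon A \to W$, where $A \subseteq \R^m$ is any subset, is
\emph{regular} if $f = P/Q$ on $A$ for some polynomial map
$P \colon \R^m \to \R^N$ and some polynomial $Q$ without zeros on $A$.

A \emph{stratification} of $V$ is a finite partition $\SC$ of $V$ into
Zariski locally closed subsets, which may be empty. Given
$X \subseteq V$, a continuous map $X \to W$ is \emph{piecewise
$\SC$-regular} if it is regular on all connected components of all the
sets $X \cap S$ with $S \in \SC$. It is \emph{piecewise-regular} if this
holds for some $\SC$.
\end{definition}

In \cite{Ku}, regularity on $A$ is phrased as extendability to a
morphism $Z_0 \to W$, where $Z_0$ is Zariski open in the Zariski closure
$Z$ of $A$. This is the same condition. Indeed, such a morphism is a
quotient of polynomials \cite[Section~3.2]{BCR}. Conversely, $P/Q$ maps
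$Z_0 = Z \setminus Q^{-1}(0)$ into $W$ because $A$ is Zariski dense in
$Z_0$. Clearing denominators shows that regularity is preserved by sums,
products and composition.

We say that a map on $X$ is \emph{of class $\CC^k$} if, near each point
of $X$, it is the restriction of an $\R^N$-valued $\CC^k$ map defined on
an open subset of $\R^m$. For a nonsingular variety $X=V$ this is the
usual notion. The set $X$ will be compact, so approximation in the
compact-open topology is uniform approximation.

Let $\SB^n \subseteq \R^{n+1}$ be the unit sphere. For $\F = \R$,
$\mathbb{C}$ or $\mathbb{H}$, let $\G(\F^n)$ be the disjoint union of the
Grassmannians of $r$-dimensional $\F$-subspaces of $\F^n$,
$0 \leq r \leq n$. Our purpose is to give a short proof of the following
statement. For $k=0$ it contains the main result of Kucharz
\cite[Theorems~1.3 and~1.5]{Ku}.

\begin{theorem}\label{th-1-2}
Let $X$ be a compact subset of a real algebraic variety $V$, let $W$ be
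$\G(\F^n)$ or $\SB^n$, and let $f \colon X \to W$ be continuous. Then $V$
has a stratification $\SC$ such that, for every integer $k \geq 0$, the
map $f$ is a uniform limit of piecewise $\SC$-regular maps $X \to W$ of
class $\CC^k$.
\end{theorem}

The other two theorems stated in the introduction of \cite{Ku} come from
the same construction. The next result contains \cite[Theorem~1.4]{Ku},
together with its analogue for spheres, which was asked for in
\cite[Problem~6.2]{Ku}.

\begin{theorem}\label{th-1-3}
If $X$ is compact and locally contractible, then one stratification
$\SC$ serves in Theorem~\ref{th-1-2} for all the targets $\G(\F^n)$,
$\SB^n$ and all continuous maps $f$.
\end{theorem}

For $X=V$ compact and nonsingular, the following gives
\cite[Theorem~1.6]{Ku}, where three strata are used.

\begin{theorem}\label{th-1-4}
If $W = \SB^n$, then in Theorem~\ref{th-1-2} one can take
$\SC = \{Z, V \setminus Z\}$ with $Z \subseteq V$ Zariski closed.
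Moreover, for every integer $k \geq 0$, the map $f$ is homotopic to a
piecewise $\SC$-regular map of class~$\CC^k$.
\end{theorem}

\begin{example}\label{ex-1-5}
One stratum is not enough in Theorem~\ref{th-1-4}. Take
$X = V = \SB^1 \times \SB^1$ and a map $f \colon X \to \SB^2$ of degree
$1$. Since $X$ is connected, a piecewise $\{V\}$-regular map
$X \to \SB^2$ is regular, and hence null homotopic
\cite[Theorem~13.5.1]{BCR}.
\end{example}

The idea of our proof is to let the approximating map leave $W$. Start
with a polynomial map $g \colon X \to \R^N$ close to $f$, and replace it
by
\begin{equation*}
(1-\lambda)\, g + \lambda\, (r \circ g),
\end{equation*}
where $r$ is a local regular retraction of $\R^N$ onto $W$ and $\lambda$
is a cutoff function. This step puts the values in $W$ wherever
$\lambda = 1$, and \emph{it does not move any value that already lies in
$W$}. The latter property has two consequences. No step undoes an
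earlier one, so after finitely many steps all values lie in $W$. Also,
every step fixes $f$, so by continuity the outcome is close to $f$.
Nothing has to be matched along faces or overlaps.

Several proofs were known before. In \cite{Ku}, the map is extended to a
polyhedron and approximated by induction on skeleta. This requires
gluing regular functions along normal crossing hypersurfaces and
approximating on a simplex with prescribed boundary values. The homotopy
theorem is proved there separately, by the Pontryagin--Thom construction
and the \L{}ojasiewicz inequality. Bilski \cite{Bi} obtained
approximation by maps of class $\CC^k$ for spheres, and Bilski and
Zaj\k{a}c \cite{BZ} treat real projective spaces. Both papers use
smaller classes of maps, called quasi-regulous and quasi-regular,
respectively.

The work closest to ours is that of Bilski and Kucharz \cite{BK1}, which
covers all uniformly rational targets. The use of piecewise-regular
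$\CC^k$ cutoff functions in this problem is due to them. Their cutoff
functions \cite[Lemma~3.1]{BK1} are built with Sard's theorem, a
\L{}ojasiewicz-type estimate, and the characterization of
piecewise-regular maps by algebraic arcs \cite[Theorem~2.9]{Ku}. As they
point out, their result does not include \cite[Theorem~1.4]{Ku}. Their
later paper \cite{BK2} does imply Theorem~\ref{th-1-3}, for all uniformly
retract rational targets and with maps that are regular on each simplex
of a complex. It relies on interpolation on simplices, including
\cite[Lemma~3.6]{Ku}, and on Banecki's relative Stone--Weierstrass
theorem \cite{Ba}.

What we offer is thus a simpler proof of essentially known results; we
do not recover the smaller classes of maps in \cite{Bi, BK2, BZ}.
Theorems~\ref{th-1-2} and~\ref{th-1-4} need only the Weierstrass theorem.
Theorem~\ref{th-1-3} needs in addition Borsuk's theorem on neighborhood
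retracts, as it does in \cite{Ku, BK2}. Assembling local retractions into
a global one is a classical theme in topology, cf.\ \cite{Ha}. Our
observation is that, done by the formula above, it stays within the
piecewise-regular class.

Section~\ref{sec-2} gives the retractions, and Section~\ref{sec-3}
contains the argument just outlined. Theorems~\ref{th-1-2}
and~\ref{th-1-3} are deduced in Section~\ref{sec-4}, and
Theorem~\ref{th-1-4} in Section~\ref{sec-5}. Section~\ref{sec-6}, which
is not needed for these proofs, deals with more general targets.

\begin{notation}\label{not-1-6}
We write $|\cdot|$ for the Euclidean norm and $B(a,\delta)$ for the
closed ball in $\R^m$ with center $a$ and radius $\delta$. For compact
$X$, the space $\CC(X,\R^N)$ of continuous maps carries the supremum norm
$\|\cdot\|$.
\end{notation}

\section{Regular retractions}\label{sec-2}

Regard $\F^n$ as a real Euclidean space. Its $\F$-linear endomorphisms
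form a real vector space, which is closed under composition,
transposition $A \mapsto A^*$, and taking inverses. We equip this space
with the Hilbert--Schmidt norm, so that $|Av| \leq |A|\,|v|$, and
identify it with $\R^N$. The standard algebraic model of $\G(\F^n)$
represents a subspace by the orthogonal projection onto it
\cite[Sections~3.4 and~13.3]{BCR}:
\begin{equation*}
\G(\F^n) = \{ w \in \R^N : w^2 = w = w^* \}.
\end{equation*}

\begin{lemma}\label{lem-2-1}
Let $W \subseteq \R^N$ be $\SB^n$ or $\G(\F^n)$. There is a regular map
\begin{equation*}
\rho \colon \{ (w,y) \in W \times \R^N : |w-y| < 1 \} \to W
\end{equation*}
such that $\rho(w,y) = y$ whenever $y \in W$. For $W = \SB^n$, the
condition $|w-y|<1$ can be relaxed to $y \neq -w$.
\end{lemma}

\begin{proof}
For the sphere we project from the point $-w$:
\begin{equation*}
\rho(w,y) = \frac{2\langle w, w+y \rangle}{|w+y|^2}\,(w+y) - w.
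\end{equation*}
This is the reflection of $-w$ in the hyperplane $(w+y)^{\perp}$, so it
is a unit vector. If $|y|=1$, then $|w+y|^2 = 2\langle w, w+y \rangle$,
and hence $\rho(w,y)=y$.

For the Grassmannian we take the subspace $y(\im w)$. In formulas,
\begin{equation*}
\rho(w,y) = A M^{-1} A^*, \quad \text{where } A = yw
\text{ and } M = A^*A + I - w.
\end{equation*}
To justify this, note that $|v - yv| = |(w-y)v| < |v|$ for nonzero
$v \in \im w$, so $y$ is injective on $\im w$. It follows that
$\langle Mv,v \rangle = |ywv|^2 + |v-wv|^2 > 0$ for all $v \neq 0$. Thus
$M$ is invertible, and $\rho$ is regular by Cramer's rule. Since
$A^*A = Mw$, we have $\rho(w,y)A = Aw = A$. Moreover, $\rho(w,y)$
vanishes on $\ker A^* = (\im A)^{\perp}$. Hence $\rho(w,y)$ is the
orthogonal projection onto $\im A = y(\im w)$, and it lies in $W$. If
$y \in W$, then by symmetry $w$ is injective on $\im y$. So $\im y$ and
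$\im w$ have equal dimension, $y(\im w) = \im y$, and $\rho(w,y)=y$.
\end{proof}

\begin{definition}\label{def-2-2}
Let $W \subseteq \R^N$ be an algebraic set and $f \colon K \to W$ a
continuous map on a compact set $K \subseteq \R^m$. A \emph{regular
retraction along $f$} is a regular map $r \colon \Omega \to W$, defined
on an open neighborhood $\Omega$ of the graph of $f$ in $K \times \R^N$,
such that $r(x,y)=y$ for all $(x,y) \in \Omega$ with $y \in W$.
\end{definition}

\begin{example}\label{ex-2-3}
Let $W$ be $\SB^n$ or $\G(\F^n)$. If $w \colon K \to W$ is a regular map
(for instance, a constant one) with $\|w-f\| < 1$, then
$r(x,y) = \rho(w(x),y)$, defined for $|w(x)-y|<1$, is a regular
retraction along~$f$.
\end{example}

\section{Composing the retractions}\label{sec-3}

Polynomials $q_1, \ldots, q_s$ on $\R^m$ determine a stratification
$\SC(q_1,\ldots,q_s)$ of $V$, whose strata are the sets
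\begin{equation*}
\{ x \in V : q_i(x) \in \{0,1\} \text{ for } i \in J,\
q_i(x) \notin \{0,1\} \text{ for } i \notin J \},
\quad J \subseteq \{1,\ldots,s\}.
\end{equation*}
If $C$ is a connected subset of a stratum, then each $q_i(C)$ lies in one
of the intervals $(-\infty,0]$, $[0,1]$, $(1,\infty)$.

\begin{lemma}\label{lem-3-1}
Let $X \subseteq V$ be compact, $W \subseteq \R^N$ an algebraic set, and
$f \colon X \to W$ a continuous map. Let $q_1,\ldots,q_s$ be polynomials
on $\R^m$, and put $X_i = \{x \in X : q_i(x) \leq 1\}$ and
$\SC = \SC(q_1,\ldots,q_s)$. Assume that
\begin{enumerate}[label=\normalfont(\alph*)]
\item for each $x \in X$ there is an $i$ with $q_i(x) \leq 0$;
\item for each $i$ there is a regular retraction
$r_i \colon \Omega_i \to W$ along $f|_{X_i}$.
\end{enumerate}
Then, for every integer $k \geq 0$, the map $f$ is a uniform limit of
piecewise $\SC$-regular maps $X \to W$ of class $\CC^k$.
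\end{lemma}

\begin{proof}
Define $\theta \colon \R \to [0,1]$ by $\theta(t)=1$ for $t \leq 0$,
$\theta(t)=0$ for $t \geq 1$, and
\begin{equation*}
\theta(t) = \frac{(1-t)^{k+1}}{t^{k+1} + (1-t)^{k+1}}
\quad \text{for } 0 \leq t \leq 1.
\end{equation*}
This is a $\CC^k$ function. Put $\lambda_i = \theta \circ q_i$. Let
$\UC_i$ be the set of all $g \in \CC(X,\R^N)$ whose graph over $X_i$ lies
in $\Omega_i$. Since $X_i$ is compact, $\UC_i$ is an open neighborhood of
$f$. For $g \in \UC_i$ set
\begin{equation}\label{eq-T}
(T_i g)(x) =
\begin{cases}
(1-\lambda_i(x))\, g(x) + \lambda_i(x)\, r_i(x,g(x))
  & \text{if } q_i(x) \leq 1,\\
g(x) & \text{if } q_i(x) \geq 1.
\end{cases}
\end{equation}
The two formulas agree where $q_i = 1$, so $T_i g$ is continuous. The
operator $T_i \colon \UC_i \to \CC(X,\R^N)$ is continuous as well,
because $r_i$ is uniformly continuous on a compact neighborhood of the
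graph of $g|_{X_i}$ in $\Omega_i$. It has three properties:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $T_i f = f$;
\item if $g(x) \in W$ or $q_i(x) \leq 0$, then $(T_i g)(x) \in W$;
\item if $g$ is piecewise $\SC$-regular and of class $\CC^k$, then so is
$T_i g$.
\end{enumerate}
Indeed, if $g(x) \in W$, then $(T_i g)(x) = g(x)$, and if
$q_i(x) \leq 0$, then $(T_i g)(x) = r_i(x,g(x))$. This gives (i) and
(ii).

For (iii), let $C$ be a connected component of $X \cap S$, where
$S \in \SC$. Either $q_i > 1$ on $C$, and then $T_i g = g$ on $C$; or
$C \subseteq X_i$ and $\lambda_i|_C$ is regular, and then the first
formula in \eqref{eq-T} shows that $T_i g$ is regular on $C$. As for
smoothness, $T_i g = g$ near any point of $X \setminus X_i$. Near a point
of $X_i$, write $r_i = P/Q$ and substitute a local $\CC^k$ extension of
$g$ into the first formula. The denominator does not vanish at that
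point, and $\lambda_i = 0$ on $X \setminus X_i$, so we obtain a local
$\CC^k$ extension of $T_i g$.

By (i), the composite $T = T_s \circ \cdots \circ T_1$ is defined and
continuous on a neighborhood of $f$, and $Tf = f$. The Weierstrass
theorem provides polynomial maps $p_\nu \colon X \to \R^N$ converging
uniformly to $f$. For large $\nu$ the maps $Tp_\nu$ are defined, and
$Tp_\nu \to f$. They are piecewise $\SC$-regular and of class $\CC^k$ by
(iii). Finally, given $x \in X$, choose $i$ with $q_i(x) \leq 0$. By
(ii), the value at $x$ lies in $W$ after the $i$th step and remains in
$W$ after the later ones. Thus $Tp_\nu$ maps $X$ into $W$.
\end{proof}

\section{Maps into Grassmannians and spheres (approximation)}\label{sec-4}

Given $a_i \in \R^m$ and $\delta_i > 0$, we use the polynomial
\begin{equation}\label{eq-q}
q_i(x) = \frac{|x-a_i|^2 - \delta_i^2}{3\delta_i^2},
\end{equation}
for which $\{q_i \leq 0\} = B(a_i,\delta_i)$ and
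$\{q_i \leq 1\} = B(a_i,2\delta_i)$.

\begin{proof}[Proof of Theorem~\ref{th-1-2}]
Cover $X$ by finitely many balls $B(a_i,\delta_i)$, with $a_i \in X$, so
small that $|f(x) - f(a_i)| < 1$ on $X_i = X \cap B(a_i,2\delta_i)$. Then
$r_i(x,y) = \rho(f(a_i),y)$ is a regular retraction along $f|_{X_i}$, and
Lemma~\ref{lem-3-1} applies with the polynomials \eqref{eq-q}.
\end{proof}

For Theorem~\ref{th-1-3} the balls must be chosen before $f$, so the
constants $f(a_i)$ have to be replaced by regular maps. These are
supplied by the next lemma. It is an instance of the known principle
that, for such targets, a map homotopic to a regular one can be
approximated by regular maps, cf.\ \cite[Section~13.3]{BCR} and
\cite{BoK}. We prove it by the usual device of subdividing a homotopy.

\begin{lemma}\label{lem-4-1}
Let $B \subseteq \R^m$ be a closed ball, let $W$ be $\SB^n$ or
$\G(\F^n)$, and let $h \colon B \to W$ be continuous. Then there is a
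regular map $w \colon B \to W$ with $\|w-h\| < 1/2$.
\end{lemma}

\begin{proof}
Let $a$ be the center of $B$, and put
$h_j(x) = h\bigl(a + \frac{j}{d}(x-a)\bigr)$ for $j=0,\ldots,d$. By
uniform continuity, we can take $d$ so large that
$\|h_j - h_{j-1}\| < 1/2$ for $j=1,\ldots,d$. We construct regular maps
$w_j \colon B \to W$ with $\|w_j - h_j\| < 1/2$, starting from the
constant map $w_0 = h_0$. Given $w_{j-1}$, we have
$\|w_{j-1} - h_j\| < 1$, and therefore
$\rho(w_{j-1}(x), h_j(x)) = h_j(x)$ on $B$. So we can take
$w_j(x) = \rho(w_{j-1}(x), p(x))$, where $p$ is a polynomial map
sufficiently close to $h_j$ on $B$. Since $h_d = h$, the map $w = w_d$ is
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-3}]
Borsuk's theorem \cite[Theorem~E.3]{Br} says that a compact locally
contractible subset of $\R^m$ is a retract of an open neighborhood. Let
$\pi \colon U \to X$ be such a retraction. Cover $X$ by finitely many
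balls $B(a_i,\delta_i)$, $1 \leq i \leq s$, with
$B_i = B(a_i,2\delta_i) \subseteq U$, and let
$\SC = \SC(q_1,\ldots,q_s)$ with $q_i$ as in \eqref{eq-q}. These choices
involve neither $W$ nor $f$.

Now let $f \colon X \to W$ be continuous. Lemma~\ref{lem-4-1}, applied to
$f \circ \pi|_{B_i}$, gives a regular map $w_i \colon B_i \to W$ with
$|w_i - f| < 1/2$ on $X_i = X \cap B_i$. By Example~\ref{ex-2-3}, there
is a regular retraction along $f|_{X_i}$, and Lemma~\ref{lem-3-1}
applies.
\end{proof}

\section{Maps into spheres (homotopy)}\label{sec-5}

For the sphere two retractions suffice, and one polynomial controls both.

\begin{proof}[Proof of Theorem~\ref{th-1-4}]
Fix $e \in \SB^n$ and choose a polynomial $q$ with
$|q - 2\langle f,e \rangle| < 1$ on $X$. The polynomials $q_1 = q$ and
$q_2 = -q$ satisfy condition (a) of Lemma~\ref{lem-3-1}. The map $f$
omits the value $e$ on $X_1$, where $q \leq 1$, and the value $-e$ on
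$X_2$, where $q \geq -1$. By the last assertion of Lemma~\ref{lem-2-1},
condition (b) holds with $r_1(x,y) = \rho(-e,y)$ and
$r_2(x,y) = \rho(e,y)$. Hence, for each $k$, the map $f$ is a uniform
limit of piecewise $\SC(q,-q)$-regular maps $g \colon X \to \SB^n$ of
class $\CC^k$.

Put $Z = \{x \in V : q(x) \in \{-1,0,1\}\}$. The strata of $\SC(q,-q)$
are $V \setminus Z$ and the three level sets of $q$ that make up $Z$. As
$q$ is constant on each connected component of $X \cap Z$, the maps $g$
are piecewise $\{Z, V \setminus Z\}$-regular. Finally, if $\|g-f\|<1$,
then $(1-t)f + tg$ has no zeros for $0 \leq t \leq 1$, and dividing by
its length gives a homotopy from $f$ to $g$.
\end{proof}

\section{Maps into other varieties}\label{sec-6}

Following Banecki \cite{Ba}, call $W$ \emph{uniformly retract rational}
if it is covered by Zariski open sets $W_0$ admitting regular maps
$\alpha \colon W_0 \to D$ and $\beta \colon D \to W_0$, where $D$ is
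Zariski open in some $\R^d$ and $\beta \circ \alpha$ is the identity. For
the uniformly rational varieties considered in \cite{BK1}, one can take
$\alpha$ to be an isomorphism. The following statement, known from
\cite{BK2}, contains the main theorem of \cite{BK1}.

\begin{theorem}\label{th-6-1}
Let $W \subseteq \R^N$ be uniformly retract rational, $X \subseteq V$
compact, and $0 \leq l \leq k$ integers. Let $f \colon U \to W$ be a
$\CC^l$ map on an open neighborhood $U$ of $X$ in $\R^m$. Then there are
$\CC^k$ maps from a neighborhood of $X$ in $\R^m$ into $W$,
piecewise-regular on $X$, which converge to $f$ uniformly on $X$ together
with all partial derivatives of order at most $l$.
\end{theorem}

\begin{proof}
Since strata can be intersected with $V$, we may take $V = \R^m$. With
$W_0$, $\alpha$, $\beta$ as above, write $\alpha = P/Q$. The set
\begin{equation*}
O = \{ y \in \R^N \setminus (W \setminus W_0) :
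Q(y) \neq 0,\ P(y)/Q(y) \in D \}
\end{equation*}
is open, and $r = \beta \circ (P/Q) \colon O \to W$ is a regular map
equal to the identity on $O \cap W = W_0$.

Let $K \subseteq U$ be a compact neighborhood of $X$. Cover $K$ by
finitely many balls $B(a_i,\delta_i)$ so small that $f$ maps
$K_i = K \cap B(a_i,2\delta_i)$ into the domain of one such map, say
$r_i$. Then $(x,y) \mapsto r_i(y)$ is a regular retraction along
$f|_{K_i}$, and the construction of Lemma~\ref{lem-3-1} applies to
$f|_K$. By the Weierstrass theorem for $\CC^l$ maps, the polynomials
$p_\nu$ used there can be chosen to converge to $f$ on $K$ with all
derivatives of order at most $l$.

Let $g \in \UC_i$ be of class $\CC^l$ in the interior of $K$. By
\eqref{eq-T} and the chain rule, the derivatives of $T_i g$ of order at
most $l$ at $x \in X \cap K_i$ are fixed polynomials in those of $g$ and
$\lambda_i$ at $x$ and those of $r_i$ at $g(x)$. At
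$x \in X \setminus K_i$ they are those of $g$. Applying this for
$i=1,\ldots,s$ in turn, we see that the derivatives of $Tp_\nu$ of order
at most $l$ converge uniformly on $X$ to those of $Tf = f$.
\end{proof}

\end{document}
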